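\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\risk}{\mathfrak R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}

\title{Chebyshev Tails Are Optimal for\\ Heavy-Tailed Mean Estimation under General Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the price of confidence when the mean of a random vector is estimated in an arbitrary norm and only its covariance is bounded. In the Euclidean norm and in $\ell_\infty$, passing from expectation to confidence $1-\delta$ adds a term of order $\sqrt{\log(1/\delta)/n}$ to the minimax error, as long as $\delta\ge e^{-cn}$. We show that this sub-Gaussian principle is false for general norms, and we determine what replaces it. For every norm, the minimax error at confidence $1-\delta$ is at most $C/\sqrt\delta$ times the minimax expected error. Conversely, for every large $n$ there is a norm whose minimax expected error has the Gaussian rate $\E\|G\|/\sqrt n$, and whose minimax error at confidence $1-\delta$ is of order $\E\|G\|/\sqrt{n\delta}$ throughout $e^{-n/4}\le\delta\le1/16$. A constant factor in the sample size does not repair the failure: for our norms, confidence multiplies the sample complexity by $\sqrt{\log(1/\delta)}$. The usual additive bound for adversarial contamination fails as well, since $k$ outliers can multiply the minimax error by $e^{ck}$. The norms come from multilinear forms over a finite field, and the main step is an estimator that is optimal for them over all distributions with bounded covariance.
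\end{abstract}

\section{Introduction}

For a random variable with variance $\sigma^2$, Chebyshev's inequality bounds the error of the sample mean by $\sigma/\sqrt{n\delta}$ with probability $1-\delta$. The modern theory of heavy-tailed estimation starts from the fact that better estimators replace $1/\sqrt\delta$ by $\sqrt{\log(1/\delta)}$ whenever $\delta\ge e^{-cn}$ \cite{NY83,Cat12,DLLO16}. In the Euclidean norm this dependence is even additive: the confidence level does not multiply the dimension \cite{LM19a}.

To discuss other norms, fix a norm $\|\cdot\|$ on $\R^d$ and consider $n$ independent observations with unknown mean $\mu$ and covariance $I_d$. Let $\risk(n)$ be the minimax expected error, and let $r(n,\delta)$ be the smallest error that can be guaranteed with probability $1-\delta$. Write $G\sim N(0,I_d)$, and let $\sigma=\sup\{\|x\|:\|x\|_2\le1\}$, so that $\sigma^2$ is the weak variance. Lugosi and Mendelson \cite{LM19b}, with a refinement by Depersin and Lecu\'e \cite{DL21}, showed that for $\delta\ge e^{-cn}$ one can achieve, in every norm, an error of order
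\begin{equation}\label{eq:LM}
\E\Big\|\frac1n\sum_{i=1}^nX_i-\mu\Big\|+\sigma\sqrt{\frac{\log(1/\delta)}n}.
\end{equation}
Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and Zhivotovskiy \cite{ACHLZ26} recently showed that the first term is the wrong benchmark. It can be polynomially larger than $\risk(n)$ already in $\ell_p$. They determined $\risk(n)$ for $\ell_p$ and $r(n,\delta)$ for $\ell_\infty$, and left the high probability theory for general norms open.

The natural candidate for that theory is \eqref{eq:LM} with the right benchmark:
\begin{equation}\label{eq:additive}
r(n,\delta)\ \overset{?}{\lesssim}\ \risk(n)+\sigma\sqrt{\frac{\log(1/\delta)}n},\qquad \delta\ge e^{-cn}.
\end{equation}
This holds in $\ell_2$ by \cite{LM19a}, and in $\ell_\infty$ on both sides of the phase transition of \cite{ACHLZ26}. Its analogue for Gaussian data holds in every norm. We show that \eqref{eq:additive} is false, and that the correct universal dependence on $\delta$ is the one in Chebyshev's inequality.

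\begin{theorem}[The price of confidence in general norms]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For every norm, every $n$ and every $\delta\le1/16$, we have $r(n,\delta)\lesssim\risk(n)/\sqrt\delta$.
\item[(ii)] For every $n\ge50$ there is a norm on $\R^d$, with $\log d\lesssim n^2$, for which
\[
\risk(n)\asymp\frac{\E\|G\|}{\sqrt n}
\qquad\text{and}\qquad
r(n,\delta)\asymp\frac{\E\|G\|}{\sqrt{n\delta}}\quad\text{for all } e^{-n/4}\le\delta\le\frac1{16}.
\]
\end{enumerate}
\end{theorem}

For the norm in (ii), heavy tails cost nothing in expectation, since $\E\|G\|/\sqrt n$ is the minimax risk for Gaussian data. Nevertheless, no estimator improves on the Chebyshev rate, even if it is tailored to $\delta$ and to the norm.

\paragraph{A multiplicative phase transition.}
One might hope to save \eqref{eq:additive} by writing $\risk(n/K)$ for a large constant $K$. This would say that confidence has an additive cost in sample size, as it does in $\ell_\infty$, where the transition is at $n\asymp\log d+\log(1/\delta)$. For our norms the cost is multiplicative.

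\begin{theorem}[Sample complexity]\label{thm:sample}
For every integer $M\ge100$ there is a norm with $\E\|G\|\le e^{-M}$ and the following property. If $0<\rho<1/3$, $\delta\le1/16$ and $\log(1/(\rho\delta))\le cM$, then the least $n$ with $r(n,\delta)\le\rho$ satisfies
\[
\tfrac12\sqrt{M\log(1/\delta)}\ \le\ n\ \le\ C\sqrt{M\log(1/(\rho\delta))}.
\]
\end{theorem}

Recall that $\sigma\lesssim\E\|G\|$. We also prove below that $\risk(n)\asymp r(n,1/16)$ for every norm. Taking $\rho$ small, then $\delta$ small, and then $M$ large therefore refutes \eqref{eq:additive} for every choice of $K$ and of the other constants.

\paragraph{Adversarial contamination.}
Suppose that an adversary may inspect the sample and replace $k$ observations. In the Euclidean norm, and in every norm relative to the benchmark \eqref{eq:LM}, this adds a term of order $\sigma\sqrt{k/n}$ when $k\le cn$ \cite{LM21,DL21}. Relative to the minimax risk, the cost can be exponential in $k$.

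\begin{theorem}[Outliers]\label{thm:outliers}
For all integers $n\ge50$ and $1\le k\le n/2$ there is a norm with $\risk(n)+\E\|G\|\lesssim e^{-k/16}$ and the following property. For every estimator there are a distribution with covariance at most $I_d$ and an adversary replacing at most $k$ observations for which the error exceeds $1/3$ with probability at least $1/4$.
\end{theorem}

\paragraph{Relation to the existing general norm results.}
Our results are consistent with \eqref{eq:LM}, because the sample mean is far from optimal for our norms. They are also consistent with the median trick \cite{NY83,Min15,HS16}, which gains confidence by multiplying the sample size by $\log(1/\delta)$. The chaining estimators of \cite{BM25} have sub-Gaussian tails under further assumptions on the class of functions. The lower bounds of \cite{LM19b,DL21} use Gaussian distributions, and the heavy-tailed minimax lower bound of \cite{ACHLZ26} uses products of two-point laws. None of them conflicts with \eqref{eq:additive}. Refuting it requires, besides a hard family, an \emph{upper} bound on $\risk(n)$ that covers every distribution. That is where most of our work lies.

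\paragraph{The construction and its sources.}
The mean encodes a multilinear form $f$ in $M$ blocks of variables, which we call colors. An observation picks a color and reveals $f$ on a random hyperplane in that block. Two different hyperplanes of the same color determine $f$. Hyperplanes of distinct colors do not, since the product of their equations divides a nonzero multilinear form. Estimation thus becomes a birthday problem. We prove that, as far as our norm can see, any noise with bounded covariance is a combination of such hyperplane views and a sparse remainder. Hence no distribution can avoid the collisions.

Hiding a polynomial from a few of its restrictions is the idea behind secret sharing \cite{Sha79}. Our character sum estimates are elementary cases of the relation between the bias and the rank of a polynomial \cite{GT09,KL08}. Collision statistics are known to produce a factor $\sqrt{\log(1/\delta)}$ in distribution testing \cite{DGPP18}. Separations between adaptive and oblivious contamination are known for mean testing \cite{CHLLN23} and for support size estimation \cite{BV24}. To our knowledge, these effects had not been shown for estimating a mean in a norm.

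\paragraph{On the dimension.}
Our norms are built for the purpose, and their dimension is exponentially large, as in the heavy-tailed phase of \cite{ACHLZ26}. For Theorem~\ref{thm:main}(ii) this is unavoidable: the Euclidean estimator of \cite{LM19a} gives $r(n,\delta)\lesssim\sigma\sqrt{(d+\log(1/\delta))/n}$, which forces $d\ge e^{cn}$ for large $n$. We do not decide whether \eqref{eq:additive} holds with $\risk(n/K)$ when $d$ is polynomial in $n$.

\section{Notation and Organization}

We use $c,C$ for positive universal constants, and $\lesssim,\gtrsim,\asymp$ for relations that hold up to such constants. We write $[M]=\{1,\dots,M\}$. Let $\cP$ be the set of laws on $\R^d$ with covariance at most $I_d$, and let $\mu(P)$ be the mean of $P$. Estimators use $n$ i.i.d.\ observations and may be randomized. Define
\[
\risk(n)=\inf_{\hat\mu}\sup_{P\in\cP}\E\|\hat\mu-\mu(P)\|,\qquad
r(n,\delta)=\inf\Big\{\rho:\ \exists\hat\mu,\ \sup_{P\in\cP}\Pr[\|\hat\mu-\mu(P)\|>\rho]\le\delta\Big\}.
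\]
Requiring the covariance to equal $I_d$ changes neither quantity. Indeed, if $P$ has mean $\mu$ and covariance $\Sigma\preceq I_d$, then $(1-t)P+tN(\mu,(I_d-(1-t)\Sigma)/t)$ has mean $\mu$ and covariance $I_d$, and we may let $t\to0$.

The probability that $n$ independent uniform elements of $[M]$ are distinct is
\begin{equation}\label{eq:bn}
b_n=\prod_{i=0}^{n-1}\Big(1-\frac iM\Big),\qquad\text{and}\qquad e^{-n^2/M}\le b_n\le e^{-n(n-1)/(2M)}\quad\text{for } n\le M/2 .
\end{equation}

\paragraph{Organization:} Section~\ref{sec:general} proves the bounds that hold for every norm. Section~\ref{sec:norm} constructs our norms, finds their minimax rates, and deduces the theorems above. Three self-contained lemmas are proved in Appendix~\ref{app}.

\section{Guarantees for Every Norm}\label{sec:general}

Let $\risk_T$ and $r_T$ denote the minimax quantities for the norm $\max_{t\le T}\|x_t\|$ on $(\R^d)^T$.

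\begin{theorem}\label{thm:general}
For every norm, every $n$ and all $0<\delta\le\delta'\le1/16$,
\[
\risk(n)\asymp r(n,1/16),\qquad
\sqrt\delta\,r(n,\delta)\lesssim\sqrt{\delta'}\,r(n,\delta'),\qquad
r(n,\delta)\asymp\risk_{\lceil1/\delta\rceil}(n).
\]
\end{theorem}

The first two relations give Theorem~\ref{thm:main}(i). The third says that high probability does reduce to expectation, but for a different norm. It explains why $d$ and $\delta$ enter the $\ell_\infty$ rate of \cite{ACHLZ26} only through $d/\delta$.

We use two classical facts. L\'evy's inequality \cite[Proposition~2.3]{LT91} states that independent symmetric random vectors satisfy $\Pr[\max_t\|\Delta_t\|>s]\le2\Pr[\|\sum_t\Delta_t\|>s]$. The minimax theorem \cite[Chapter~2]{LC86} applies to a dominated family of laws, a compact metric action space, and a loss with values in $[0,\infty]$ that is lower semicontinuous in the action. It states that the minimax risk over randomized rules equals the supremum of the Bayes risks over finitely supported priors.

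\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first reduce to Bayes risks. Replacing each observation $X$ by $(X+G)/\sqrt2$, with a fresh $G$, maps $\cP$ into a subfamily dominated by Lebesgue measure and divides the mean by $\sqrt2$. The losses $\|a-\mu\|$ and $\mathbf 1\{\|a-\mu\|>s\}$ are lower semicontinuous on the one-point compactification of $\R^d$, with values $\infty$ and $1$ at the extra point. That action can be replaced by $0$ at no cost. So a bound on the Bayes risk that holds for all finitely supported priors on $\cP$ gives the same minimax bound, up to a factor $\sqrt2$ in the error.

Fix such a prior. Draw $P$ from it, draw a sample from $P$, and draw $P'$ from the posterior. Given the sample, $P$ and $P'$ are i.i.d. Hence the error $\Delta=\mu(P')-\mu(P)$ of the estimator $\mu(P')$ is symmetric.

Take $T$ independent copies of this experiment, with samples $(X_{t,i})_{i\le n}$, and put $Y_i=T^{-1/2}\sum_tX_{t,i}$. Given $(P_t)$, the $Y_i$ are i.i.d.\ from a member of $\cP$ with mean $T^{-1/2}\sum_t\mu(P_t)$. The same holds with $(P_t')$ in place of $(P_t)$. If $\rho>r(n,\delta')$, some estimator based on the $Y_i$ is within $\rho$ of both means with probability at least $1-2\delta'$. By L\'evy's inequality,
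\[
\Pr\Big[\max_t\|\Delta_t\|>2\rho\sqrt T\Big]\le2\Pr\Big[\Big\|\sum_t\Delta_t\Big\|>2\rho\sqrt T\Big]\le4\delta'.
\]
Since $1-4\delta'\ge e^{-5\delta'}$, independence gives
\begin{equation}\label{eq:tail}
\Pr\big[\|\Delta\|>2\rho\sqrt T\big]\le5\delta'/T\qquad\text{for every integer }T\ge1 .
\end{equation}
Taking $T=\lceil10\delta'/\delta\rceil$ proves the second relation. Integrating \eqref{eq:tail} with $\delta'=1/16$ gives $\E\|\Delta\|\lesssim\rho$, so $\risk(n)\lesssim r(n,1/16)$. The reverse bound is Markov's inequality.

For the third relation let $T=\lceil1/\delta\rceil$. A union bound and the first two relations give
\[
\risk_T(n)\lesssim r_T(n,1/16)\le r(n,1/(16T))\lesssim r(n,\delta).
\]
Conversely, concatenate the $T$ copies instead of adding them. For $\rho>r_T(n,1/16)$ we get $\Pr[\max_t\|\Delta_t\|>2\rho]\le1/8$, and hence $\Pr[\|\Delta\|>2\rho]\le\delta/2$. Thus $r(n,\delta)\lesssim r_T(n,1/16)\lesssim\risk_T(n)$.
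\end{proof}

\section{Optimal Guarantees for a Norm with Chebyshev Tails}\label{sec:norm}

In this section we determine the minimax rates for one family of norms.

\begin{theorem}\label{thm:rates}
For every integer $M\ge100$ there is a norm on $\R^d$, with $\log d\lesssim M^2$ and $\E\|G\|\le e^{-M}$, such that for all $\sqrt M\le n\le M/2$,
\[
\risk(n)\asymp\sqrt{b_n}\qquad\text{and}\qquad r(n,\delta)\asymp\sqrt{\frac{b_n}\delta}\quad\text{for all }\ \frac{b_n}{16}\le\delta\le\frac1{16}.
\]
The bound on $r(n,\delta)$ is attained by one estimator that does not depend on $\delta$. Moreover, $r(n,\delta)\ge1/3$ whenever $n\le M/2$ and $\delta<b_n/2$.
\end{theorem}

\subsection{The norm}

Fix $M\ge100$. We choose a prime $q$ that is large in terms of $M$, and then an integer $m$ that is large in terms of $M$ and $q$. Constants in $O_M(\cdot)$ depend only on $M$. A quantity is \emph{bounded} if it is at most a function of $M$ and $q$. The symbol $o(1)$ refers to $m\to\infty$ and is uniform over distributions.

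\paragraph{Forms and flats.}
Consider $M$ blocks of variables $x_1,\dots,x_M\in\F_q^m$, indexed by \emph{colors}. For $B\subseteq[M]$, let $\cT_B$ be the space of multilinear forms in the blocks $(x_c)_{c\in B}$, and let $\cT=\cT_{[M]}$. We view forms as polynomials. The factors of a nonzero form are homogeneous in each block, and degrees add. So every nonzero $f\in\cT$ is a product of $\omega(f)\le M$ irreducible forms on disjoint sets of colors.

A \emph{flat} is an affine subspace
\[
a=f_0+g\,\cT_{[M]\setminus B}=\{f\in\cT:\ g\text{ divides }f-f_0\},
\]
where $f_0\in\cT$, $\emptyset\ne B\subsetneq[M]$, and $g\in\cT_B$ is irreducible. The flat determines $g$ up to a scalar, as the greatest common divisor of its differences. We call $B$ its set of colors. Unique factorization gives two facts.
\begin{enumerate}
\item[(F1)] Two distinct flats that share a color have at most one common point.
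\item[(F2)] Two distinct points lie in at most $M$ common flats.
\end{enumerate}
For (F1), distinct flats with the same $g$ are disjoint. Otherwise the difference of two common points would be divisible by $gg'$, which has degree two in some block. For (F2), $g$ must be one of the irreducible factors of the difference.

\paragraph{Coordinates.}
Let $\chi(t)=e^{2\pi it/q}$, let $\beta(f)=\E_x\chi(f(x))$ for uniform $x$, and put $D=m^{M+1}$. Choose points $x^1,\dots,x^D\in(\F_q^m)^M$ such that
\begin{enumerate}
\item[(P1)] for each color $c$, any two of $x_c^1,\dots,x_c^D$ are linearly independent;
\item[(P2)] $\big|D^{-1}\sum_j\chi(f(x^j))-\beta(f)\big|\le q^{-2}$ for every $f\in\cT$.
\end{enumerate}
Independent uniform points violate (P1) with probability at most $MD^2q^{2-m}$. By Hoeffding's inequality they violate (P2) with probability at most $4q^{m^M}e^{-D/(4q^4)}$. Both bounds are $o(1)$, so such points exist.

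On $\mathbb C^D=\R^{2D}$, write $\ip uv=D^{-1}\sum_ju_j\bar v_j$ and $|u|^2=\ip uu$. Define
\[
z_f=\big(\chi(f(x^j))\big)_{j\le D},\qquad \|w\|=\max_{f\in\cT}|\ip w{z_f}|.
\]
By (P1), the $D$ characters $f\mapsto\chi(f(x^j))$ of $\cT$ are distinct. Hence the $z_f$ span $\mathbb C^D$, and $\|\cdot\|$ is a norm.

It is convenient to work with covariance at most $qI_{2D}$. The norm in Theorem~\ref{thm:rates} is then $\sqrt q\,\|\cdot\|$. With this scaling, the noise $W=X-\mu$ satisfies
\begin{equation}\label{eq:noise}
\E|W|^2\le2q,\qquad \E|\ip Wu|^2\le\frac{2q}D=o(1)\quad\text{for every fixed }u\text{ with }|u|\le1 .
\end{equation}
The Gaussian maximal inequality gives
\begin{equation}\label{eq:width}
\E\|\sqrt q\,G\|\lesssim\sqrt{q\log|\cT|/D}=\sqrt{q\log q/m}=o(1).
\end{equation}

For a flat $a$, let $u_a$ be the average of $z_f$ over $f\in a$. The vectors $u_a$ are nearly orthogonal, and they detect membership in $a$.

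\begin{lemma}\label{lem:gram}
For all distinct $f,f'\in\cT$ and all flats $a,a'$,
\begin{align}
\Real\ip{z_f}{z_{f'}}&\le(\omega(f-f')-1)/q+O_M(q^{-2}),\label{eq:g1}\\
\ip{u_a}{z_f}&=\mathbf 1\{f\in a\}/q+O_M(q^{-2}),\label{eq:g2}\\
\ip{u_a}{u_{a'}}&=\mathbf 1\{a=a'\}/q+O_M(q^{-2}).\label{eq:g3}
\end{align}
\end{lemma}

\subsection{Upper bound}

Put $\eps=e^{-M}$, $\tau=\eps/(4M)$ and $\Lambda=e^{2M}$. Let $N=n-2$, and label the observations $X_0,X_1,\dots,X_N,X_*$. Algorithm~\ref{alg} estimates each correlation $\ip\mu{z_f}$. It finds a bounded number of suspicious directions and measures them with the fresh observation $X_*$. For everything else it uses $X_0$.

\begin{algorithm}[ht]
\caption{Collision estimator}\label{alg}
\begin{algorithmic}[1]
\State $\widehat\cA\gets\{\text{flats }a:\ |\ip{X_i-X_j}{u_a}|\ge\tau/2\text{ for some }0\le i,j\le N\}$
\For{$f\in\cT$}
\State $v_f\gets z_f-\sum_{a\in\widehat\cA,\,a\ni f}u_a$
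\State call $f$ a \emph{collision point} if it lies in two flats of $\widehat\cA$ that share a color
\State \emph{flag} $f$ if it is a collision point, or if $|\ip{X_i-X_0}{v_f}|>4\eps$ for some $i\in[N]$
\State $y_f\gets\ip{X_*}{z_f}$ if $f$ is flagged, and $y_f\gets\ip{X_0}{v_f}+\ip{X_*}{z_f-v_f}$ otherwise
\EndFor
\State \Return a minimizer $\hat\mu$ of $w\mapsto\max_f|\ip w{z_f}-y_f|$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $\sqrt M\le n\le M/2$. For every law with mean $\mu$ and covariance at most $qI_{2D}$, and every $\eta>0$, Algorithm~\ref{alg} satisfies
\[
\Pr\big[\|\hat\mu-\mu\|>2\eta+14\eps\big]\le\frac{Cb_n}{\eta^2}+e^{-M}.
\]
\end{theorem}

The proof uses two combinatorial lemmas. The first finds, in any large set of forms, a subset whose differences are typically a fixed form times an irreducible one.

\begin{lemma}\label{lem:sunflower}
There is $L\le(2^Mq)^{CM}$ with the following property. Every $S\subseteq\cT$ with $|S|\ge L$ has a nonempty subset $S'$, contained in $j$ distinct flats for some $0\le j<M$, such that all but a fraction $q^{-2}$ of the pairs $(f,f')\in S'\times S'$ satisfy $f\ne f'$ and $\omega(f-f')=j+1$.
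\end{lemma}

The second is a weighted birthday bound. A distribution can save variance by spreading an observation over many colors, but it then collides sooner.

\begin{lemma}\label{lem:birthday}
Let $N\ge8$ and $\sqrt M/2\le N\le M/2$. Let $(B_i,e_i)_{i\le N}$ be i.i.d., with $B_i\subseteq[M]$ and $e_i\ge0$. Then
\[
\Pr\big[\text{the $B_i$ are pairwise disjoint, and $e_i|B_i|\ge1$ for all $i$}\big]\le C\,b_N\,\E e_1 .
\]
\end{lemma}

We now describe an arbitrary noise vector as seen by the norm. For $|w|^2\le\Lambda q$ define
\[
\cA(w)=\{a:\ |\ip w{u_a}|\ge\tau\},\qquad
\cE(w)=\Big\{f:\ \Big|\ip w{z_f}-\sum_{a\in\cA(w),\,a\ni f}\ip w{u_a}\Big|>\eps\Big\}.
\]
If $|w|^2>\Lambda q$, let both sets be empty. The next lemma says that, outside a bounded set of points, the function $f\mapsto\ip w{z_f}$ is within $\eps$ of a combination of boundedly many indicators of flats.

\begin{lemma}[Structure of the noise]\label{lem:structure}
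Let $|w|^2\le\Lambda q$. Only $O_M(1)$ flats satisfy $|\ip w{u_a}|\ge\tau/4$. Moreover,
\[
\sum_{a\in\cA(w)}|\ip w{u_a}|^2\le\frac{2|w|^2}q\qquad\text{and}\qquad|\cE(w)|<4L .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g3}, the Gram matrix of at most $\sqrt q$ of the vectors $u_a$ has operator norm at most $2/q$. Any such family therefore satisfies $\sum_a|\ip w{u_a}|^2\le2|w|^2/q\le2\Lambda$. As $q$ is large, at most $32\Lambda/\tau^2$ flats have $|\ip w{u_a}|\ge\tau/4$. The first two claims follow.

Let $w'=w-q\sum_{a\in\cA(w)}\ip w{u_a}u_a$. By \eqref{eq:g2} and \eqref{eq:g3}, we have $|w'|=O_M(\sqrt q)$ and
\[
|\ip{w'}{u_a}|\le\tau+O_M(1/q)\ \text{ for every flat }a,\qquad
|\ip{w'}{z_f}|\ge\eps-O_M(1/q)\ \text{ for }f\in\cE(w).
\]
Suppose that $|\cE(w)|\ge4L$. Then there are $\theta\in\{\pm1,\pm i\}$ and a set $S$ of at least $L$ forms with $\Real(\theta\ip{w'}{z_f})\ge\eps/2$. Take $S'$ and flats $a_1,\dots,a_j$ from Lemma~\ref{lem:sunflower}, and let $z$ be the average of $z_f$ over $S'$. By \eqref{eq:g1}, $|z|^2\le j/q+O_M(q^{-2})$. Since $S'$ lies in each $a_l$, \eqref{eq:g2} and \eqref{eq:g3} give
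\[
\Big|z-\sum_{l\le j}u_{a_l}\Big|^2\le\frac jq-\frac{2j}q+\frac jq+O_M(q^{-2})=O_M(q^{-2}).
\]
Consequently
\[
\frac\eps2\le|\ip{w'}z|\le\sum_{l\le j}|\ip{w'}{u_{a_l}}|+|w'|\,O_M(1/q)\le\frac\eps4+O_M(q^{-1/2}),
\]
which is false for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $W_i=X_i-\mu$. Consider the following events, where $0\le i,j\le N$.
\begin{enumerate}
\item[(a)] $|W_i|^2\le\Lambda q$ for all $i$.
\item[(b)] $|\ip{W_j}{u_a}|<\tau/2$ for all $i\ne j$ and $a\in\cA(W_i)$.
\item[(c)] $|\ip{W_i}{z_f}|\le\eps$ for all $i\ge1$ and $f\in\cE(W_0)$.
\item[(d)] For $i\ge1$, no flat of $\cA(W_i)$ contains two points of $\cE(W_0)$.
\end{enumerate}
By Markov's inequality, (a) fails with probability at most $M/\Lambda$. Each of the other events tests a noise vector against a bounded number of vectors that are independent of it. This follows from Lemma~\ref{lem:structure}, and for (d) also from (F2). By \eqref{eq:noise}, these events fail with probability $o(1)$. We work on the intersection of all four.

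\emph{The fresh observation.} By (b), the families $\cA(W_i)$ are pairwise disjoint and contained in $\widehat\cA$. Every $a\in\widehat\cA$ has $|\ip{W_i}{u_a}|\ge\tau/4$ for some $i$, so $|\widehat\cA|$ is bounded. By (F1), there are at most $|\widehat\cA|^2$ collision points.

If $f$ is not a collision point, it lies in at most $M$ flats of $\widehat\cA$. Those outside $\cA(W_i)$ contribute at most $M\tau\le\eps$ to $\ip{W_i}{v_f}$. Thus
\begin{equation}\label{eq:residual}
\Big|\ip{W_i}{v_f}-\ip{W_i}{z_f}+\sum_{a\in\cA(W_i),\,a\ni f}\ip{W_i}{u_a}\Big|\le\eps .
\end{equation}
In particular $|\ip{W_i}{v_f}|\le2\eps$ unless $f\in\cE(W_i)$. So every flagged form is a collision point or belongs to some $\cE(W_i)$, and the number of flagged forms is bounded.

The flagged forms and $\widehat\cA$ are independent of $W_*$. By \eqref{eq:noise}, outside a further event of probability $o(1)$, all the corresponding values $|\ip{W_*}{z_f}|$ and $|\ip{W_*}{u_a}|$ are at most $\tau$. Then $|y_f-\ip\mu{z_f}|$ is at most $\eps$ for flagged $f$, and at most $|\ip{W_0}{v_f}|+\eps$ otherwise. By the choice of $\hat\mu$,
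\[
\|\hat\mu-\mu\|\le2\max_f|y_f-\ip\mu{z_f}|.
\]
Call $f$ \emph{missed} if it is not flagged and $|\ip{W_0}{v_f}|>\eta+6\eps$. It remains to bound the probability that some form is missed.

\emph{Missed forms.} For $f\in\cE(W_0)$ and $i\in[N]$, define
\[
\cA_i(f)=\{a\in\cA(W_i):\ a\cap\cE(W_0)=\{f\}\},\qquad e_i(f)=\eta^{-2}\sum_{a\in\cA_i(f)}|\ip{W_i}{u_a}|^2,
\]
and let $B_i(f)$ be the set of all colors of the flats in $\cA_i(f)$. These objects are defined on the whole probability space. Given $W_0$, the pairs $(B_i(f),e_i(f))_{i\le N}$ are i.i.d.

Suppose that $f$ is missed. Then $f\in\cE(W_0)$ by \eqref{eq:residual}. Since $f$ is not flagged, $|\ip{W_i}{v_f}|>\eta+2\eps$ for every $i\in[N]$. Now \eqref{eq:residual}, (c) and (d) give
\[
\Big|\sum_{a\in\cA_i(f)}\ip{W_i}{u_a}\Big|>\eta\qquad\text{for every }i\in[N].
\]
The flats in $\cA_1(f),\dots,\cA_N(f)$ are distinct members of $\widehat\cA$ that contain $f$. As $f$ is not a collision point, no two of them share a color. Hence the sets $B_i(f)$ are pairwise disjoint and $|\cA_i(f)|\le|B_i(f)|$. Cauchy--Schwarz then gives $e_i(f)|B_i(f)|\ge1$ for all $i$. This is the event of Lemma~\ref{lem:birthday}.

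We apply that lemma given $W_0$ and take a union bound over $f\in\cE(W_0)$. The families $\cA_1(f)$ are disjoint for different $f$. By Lemma~\ref{lem:structure} and \eqref{eq:noise}, the total probability is at most
\[
Cb_N\,\E\sum_{f\in\cE(W_0)}e_1(f)\le\frac{Cb_N}{\eta^2}\,\E\frac{2|W_1|^2}q\le\frac{4Cb_N}{\eta^2}.
\]
Finally, $b_N\le4b_n$, and $M/\Lambda+o(1)\le e^{-M}$ for large $m$.
\end{proof}

\subsection{Lower bounds}

For $f\in\cT$, define a law $P_f$ as follows. Pick a uniform color $c$ and an independent uniform linear form $\lambda$ on $\F_q^m$, and output the vector with coordinates
\[
q\,\mathbf 1\{\lambda(x_c^j)=0\}\,\chi(f(x^j)),\qquad j\in[D].
\]
Given $c$, the indicators are pairwise independent with mean $1/q$, by (P1). So $P_f$ has mean $z_f$ and covariance at most $(q-1)I_{2D}$.

\begin{lemma}\label{lem:lower}
Let $n\le M/2$. For every estimator there is $f\in\cT$ such that, under $P_f$, the error exceeds $1/3$ with probability at least $b_n/2$. If an adversary may replace $k\ge n^2/M$ observations, the same holds with probability at least $1/4$.
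\end{lemma}

\begin{proof}
Let $f$ be uniform on $\cT$, and condition on the pairs $(c_i,\lambda_i)$ that generate the sample. Suppose that the colors are distinct and all $\lambda_i$ are nonzero. Multiply $\prod_i\lambda_i(x_{c_i})$ by one variable from each unused block to obtain a nonzero $h\in\cT$. This form vanishes wherever some $\lambda_i(x_{c_i})$ does. So the $q$ forms in $f+\F_qh$ all produce the same sample.

By \eqref{eq:g1}, distinct forms satisfy
\[
\|z_f-z_{f'}\|\ge1-\Real\ip{z_{f'}}{z_f}>2/3 .
\]
A ball of radius $1/3$ thus contains at most one of the $q$ possible means, and the conditional probability of failure is at least $1-1/q$. The overall probability of failure is at least $b_n(1-q^{-m})^n(1-1/q)\ge b_n/2$.

For the second claim, the expected number of observations whose color has appeared earlier is at most $n^2/(2M)$. With probability at least $1/2$ there are at most $k$ of them, and the adversary then replaces them by $0$. (It may draw the pairs $(c_i,\lambda_i)$ from their conditional law given the sample.) The other observations have distinct colors, and the same argument applies.
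\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The bound on $\E\|G\|$ is \eqref{eq:width}, and the last claim is Lemma~\ref{lem:lower}. Let $b_n/16\le\delta\le1/16$. By \eqref{eq:bn}, $b_n\ge e^{-M/4}$, so $e^{-M}\le\delta/2$ and $\eps\le\sqrt{b_n}$. Theorem~\ref{thm:upper} with $\eta=\sqrt{2Cb_n/\delta}$ gives $r(n,\delta)\lesssim\sqrt{b_n/\delta}$. Conversely, Theorem~\ref{thm:general} and Lemma~\ref{lem:lower} give
\[
\sqrt\delta\,r(n,\delta)\gtrsim\sqrt{b_n}\,r(n,b_n/16)\gtrsim\sqrt{b_n}.
\]
The rate for $\risk(n)$ follows from $\risk(n)\asymp r(n,1/16)$.

It remains to bound the dimension. Every constant hidden in $O_M(\cdot)$ is polynomial in $M$, $\Lambda$ and $1/\eps$, so we may take $q\le e^{CM}$. Every bounded quantity is then at most $e^{CM^2}$, and the $o(1)$ probabilities in the proof of Theorem~\ref{thm:upper} are at most $e^{CM^2}/D$. These terms, (P1), (P2) and \eqref{eq:width} are all handled by $m=\lceil e^{C'M}\rceil$ with a large constant $C'$. Hence $d=2m^{M+1}$ satisfies $\log d\lesssim M^2$.
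\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:general}. For (ii), take the norm of Theorem~\ref{thm:rates} with $M=2n$, and add one coordinate:
\[
\|(x,t)\|'=\max\big\{\|x\|,\ \sqrt{nb_n}\,|t|\big\}.
\]
Then $\E\|G\|'\asymp\sqrt{nb_n}$. The sample mean estimates the new coordinate with weighted expected error at most $\sqrt{b_n}$, and lower bounds for $\|\cdot\|$ remain valid for $\|\cdot\|'$. So for the new norm, $\risk(n)\asymp\sqrt{b_n}$ and $r(n,\delta)\gtrsim\sqrt{b_n/\delta}$ when $b_n/16\le\delta\le1/16$. Part (i) gives the matching upper bound. Finally, $b_n/16\le e^{-n/4}$ by \eqref{eq:bn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Use the norm of Theorem~\ref{thm:rates}. If $n\le\frac12\sqrt{M\log(1/\delta)}$, then $n\le M/2$ and $b_n\ge\delta^{1/4}>2\delta$, so $r(n,\delta)\ge1/3$. If $n=\lceil C\sqrt{M\log(1/(\rho\delta))}\rceil$ with $C$ large, then $b_n$ is at most a small multiple of $\rho^2\delta$. Also $\sqrt M\le n\le M/2$ when $c$ is small. Hence $r(n,\delta)\le\rho$.
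\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Take $M=\lceil n^2/k\rceil$, so that $\sqrt M\le n\le M/2$. By Theorem~\ref{thm:rates} and \eqref{eq:bn}, $\risk(n)\lesssim e^{-n^2/(8M)}\le e^{-k/16}$, and $\E\|G\|\le e^{-M}\le e^{-k}$. Since $k\ge n^2/M$, Lemma~\ref{lem:lower} applies.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Probabilities refer to a uniform point $x$. Let $g,h$ be polynomials of degree at most one in each variable and of total degree at most $M$. Suppose that $g$ is irreducible and does not divide $h$. We claim that
\begin{equation}\label{eq:zeros}
\Pr[g=h=0]\le\frac{2M\deg g}{q^2},\qquad\Pr[g=0]=\frac1q+O_M(q^{-2}).
\end{equation}
We induct on $\deg g$. Pick a variable $t$ that occurs in $g$, and write $g=g_1t+g_0$ and $h=h_1t+h_0$. The polynomial $R=g_1h-h_1g$ does not involve $t$. It is nonzero, because $g$ divides neither $g_1$ nor $h$. At a common zero with $g_1\ne0$, we have $R=0$, and $t$ is determined by the other variables. By the Schwartz--Zippel lemma these zeros have probability at most $2M/q^2$.

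The other common zeros satisfy $g_1=g_0=0$. Since $g$ is irreducible, no irreducible factor of $g_1$ divides $g_0$. Summing the induction hypothesis over these factors gives $\Pr[g_1=g_0=0]\le2M(\deg g-1)/q^2$. (If $g_1$ is constant, the event is empty.) This proves the first bound. The second follows from $\Pr[g=0]=\Pr[g_1\ne0]/q+\Pr[g_1=g_0=0]$ and $\Pr[g_1=0]\le M/q$.

Let $h\in\cT$ be nonzero. Rescaling one block shows that its nonzero values are equally likely. Therefore
\[
\beta(h)=\frac q{q-1}\Big(\Pr[h=0]-\frac1q\Big)\le\frac{\omega(h)-1}q+O_M(q^{-2}),
\]
by \eqref{eq:zeros} and a union bound over the factors of $h$. Together with (P2), this proves \eqref{eq:g1}.

Next let $a=f_0+g\cT_{[M]\setminus B}$ and $h=f_0-f$. If no block of $x$ is zero, the average of $\chi(g(x)h'(x))$ over $h'\in\cT_{[M]\setminus B}$ equals $\mathbf 1\{g(x)=0\}$. Some block is zero with probability at most $Mq^{-m}$. By (P2),
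\[
\ip{u_a}{z_f}=\E_x\big[\chi(h(x))\mathbf 1\{g(x)=0\}\big]+O_M(q^{-2}).
\]
If $f\in a$, then $g$ divides $h$, and the expectation is $\Pr[g=0]$. Otherwise, average first over a block outside $B$. The average of $\chi(h)$ is $1$ if $h$ vanishes identically in that block, and $0$ if not. So the expectation lies between $0$ and $\Pr[g=h=0]$. In both cases \eqref{eq:zeros} gives \eqref{eq:g2}.

Finally, no flat contains another. Indeed, if $a'\subseteq a$, then $g$ divides all the differences in $a'$. Hence it divides $g'$, and $a=a'$. So $|a\cap a'|\le|a'|/q$ when $a\ne a'$. Averaging \eqref{eq:g2} over $f\in a'$ gives \eqref{eq:g3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sunflower}]
Let $\alpha=4^{-M-2}q^{-4}$ and $L=q^4\alpha^{-M}$. Consider the sets
\[
S'=S\cap(f_0+g_1\cdots g_j\,\cT_B)\qquad\text{with}\qquad|S'|\ge\alpha^j|S|,
\]
where $B\ne\emptyset$ and the $g_l$ are irreducible forms whose color sets partition $[M]\setminus B$. The set $S$ itself qualifies, with $j=0$. Choose such a set with $j$ maximal. Then $j<M$, and $S'$ lies in the $j$ distinct flats through $f_0$ defined by $g_1,\dots,g_j$. Write $S'=f_0+g_1\cdots g_jH$ with $H\subseteq\cT_B$, so that $|H|\ge q^4/\alpha$. We must show that most differences in $H$ are irreducible.

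Fix a partition of $B$ into nonempty sets $B_1,B_2$, and regard $\cT_B=\cT_{B_1}\otimes\cT_{B_2}$ as a space of matrices. Join two elements of $H$ if their difference has rank one. A set $h+g\cT_{B_2}$ with $0\ne g\in\cT_{B_1}$ contains fewer than $\alpha|H|$ elements of $H$. Otherwise an irreducible factor of $g$ could serve as $g_{j+1}$. The same holds with $B_1$ and $B_2$ exchanged.

A common neighbor of $h\ne h'$ corresponds to a decomposition $h-h'=R_1+R_2$ into matrices of rank one. There are two cases.
\begin{itemize}
\item If $h-h'$ has rank two, then the row and column spaces of $R_1$ lie in those of $h-h'$. This leaves at most $q^4$ choices.
\item If $h-h'$ has rank one, then $R_1$ shares its left or its right factor with $h-h'$. This leaves at most $2\alpha|H|$ common neighbors.
\end{itemize}
Counting paths of length two gives
\[
\sum_{h\in H}\deg(h)^2\le|H|^2\big(1+q^4+2\alpha|H|\big)\le4\alpha|H|^3 .
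\]
By Cauchy--Schwarz, at most a fraction $2\sqrt\alpha$ of the ordered pairs are joined. A reducible difference has rank one for one of at most $2^M$ partitions. So the fraction of pairs whose difference is zero or reducible is at most $1/|H|+2^{M+1}\sqrt\alpha\le q^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:birthday}]
Let $s=\lfloor N/4\rfloor\ge N/8$. Let $\gamma_\ell$ be the probability that $N-1$ independent copies of $B_1$ are nonempty and pairwise disjoint, and that at least $2s$ of them have size at least $\ell$. On the event in the lemma, all the sets are nonempty, and at least $N/2$ indices $i$ have $2s$ other sets that are at least as large as $B_i$. Since also $e_i|B_i|\ge1$, the probability of the event is at most
\[
\frac2N\sum_{i\le N}\E\big[e_i|B_i|\gamma_{|B_i|}\big]\le2\,\E e_1\cdot\max_{\ell\ge1}\ell\gamma_\ell .
\]
We bound $\gamma_\ell$ in two ways. First, disjoint nonempty sets have distinct least elements. By Maclaurin's inequality, the uniform law maximizes the probability that i.i.d.\ elements of $[M]$ are distinct. So $\gamma_\ell\le b_{N-1}\le2b_N$.

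Second, condition on which sets have size at least $\ell$. Take the first $2s$ of them, and keep the $\ell$ least elements of each. This gives $2s$ i.i.d.\ sets $U_1,\dots,U_{2s}$ of size $\ell$, which must be disjoint. We may assume $2s\ell\le M$, since otherwise $\gamma_\ell=0$. Put $\pi_c=\Pr[c\in U_1]$ and $\pi(U)=\sum_{c\in U}\pi_c$. Each $U_i$ meets a fixed set $U$ with probability at least $\pi(U)/\ell$. Applying this to the last $s$ sets and the union of the first $s$ gives
\[
\gamma_\ell\le\big(\E e^{-s\pi(U_1)/\ell}\big)^s .
\]
By Cauchy--Schwarz,
\[
\E\frac1{\pi(U_1)}\le\frac1{\ell^2}\,\E\sum_{c\in U_1}\frac1{\pi_c}\le\frac M{\ell^2}.
\]
Now $e^{-t}\le1/(1+t)$, and the right side is a concave increasing function of $1/t$. Jensen's inequality yields
\[
\gamma_\ell\le(1+s\ell/M)^{-s}\le e^{-s^2\ell/(2M)}\le e^{-N^2\ell/(128M)} .
\]
For $\ell\ge256$, this is at most $e^{-N^2/M}e^{-\ell/1024}\le b_Ne^{-\ell/1024}$, by $N^2\ge M/4$ and \eqref{eq:bn}. For $\ell<256$ we use the first bound. In both cases $\ell\gamma_\ell\le Cb_N$.
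\end{proof}

\end{document}
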